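\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leray}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Vanishing viscosity without a scaling assumption]{Statistical solutions of the Navier--Stokes equations at vanishing viscosity, without a scaling assumption}
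\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that statistical solutions of the incompressible Navier--Stokes equations on the torus approach, as the viscosity $\eps$ tends to zero, the set of statistical solutions of the Euler equations that have the same initial distribution and satisfy the energy inequality. Distance is measured in the quadratic Wasserstein metric over $L^2$, integrated in time. The result holds in every dimension $d\geq2$ and, unlike the theorem of Fjordholm, Mishra and Weber, requires no hypothesis on structure functions. If the energy inequality is not imposed, the distance is $O(\eps^{1/4})$, and this rate is optimal. Convergence along subsequences to a single Euler solution is equivalent to uniform decay of the second order structure function. We do not decide whether this decay always holds, but we show that it can fail under an arbitrarily small continuous force that is independent of $\eps$.
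\end{abstract}

\maketitle

\section{Introduction}

On the torus $D=\R^d/\mathbb{Z}^d$, $d\geq2$, the velocity $u$ and pressure $p$ of an incompressible fluid with viscosity $\eps>0$ solve the Navier--Stokes equations
\begin{equation}\label{eq:ns}
\partial_tu+\Div(u\otimes u)+\nabla p=\eps\Delta u,\qquad \Div u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
The case $\eps=0$ gives the Euler equations, and one would like to know in what sense these describe flows with small $\eps$. For every square integrable datum, Leray and Hopf \cite{Leray,Hopf} constructed a weak solution of \eqref{eq:ns} with
\begin{equation}\label{eq:energy}
\|u(t)\|_{L^2}^2+2\eps\int_0^t\|\nabla u\|_{L^2}^2\,ds\leq\|u_0\|_{L^2}^2\qquad\text{for all }t\geq 0.
\end{equation}
This bound excludes neither oscillations nor concentrations as $\eps\to0$. In general the limits are only known to be measure-valued solutions of the Euler equations \cite{DM}.

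Turbulent flows are usually described by ensembles. The corresponding mathematical objects are statistical solutions, which may be viewed as time-dependent probability measures on $L^2$ \cite{FP,FRT}, as measures on trajectories \cite{VF}, or as hierarchies of multi-point correlation measures \cite{FLM}. Fjordholm, Mishra and Weber \cite[Theorem 4.8]{FMW} proved that statistical solutions of \eqref{eq:ns} with a fixed initial distribution of bounded support converge, along a subsequence, to a statistical solution of the Euler equations, provided that their longitudinal structure functions obey
\begin{equation}\label{eq:scaling}
|S^2_\parallel(\tau,r)|\leq C\,|S^3_\parallel(\tau,r)|^\alpha\qquad\text{for small }r,\text{ uniformly in }\eps .
\end{equation}
Through a K\'arm\'an--Howarth--Monin relation, this assumption yields $S^2_\parallel\leq Cr^\alpha$ and hence compactness. It is a real restriction: every nonzero shear flow violates it, since $S^3_\parallel$ then vanishes by symmetry. To our knowledge, the other results on this limit for general three-dimensional data either assume some form of compactness \cite{CG,CV,DN} or reach only measure-valued solutions \cite{Chae}.

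\emph{The main goal of this paper is to relate the two kinds of statistical solutions with no assumption on the flow.} Let $\W$ be the time-integrated quadratic Wasserstein distance over $L^2$. Given any statistical solutions $\mu^\eps$ of \eqref{eq:ns} with an initial distribution $\mu_0$ of bounded support, we construct statistical solutions $\widetilde\mu^\eps$ of the Euler equations which start from exactly $\mu_0$, satisfy the mean energy inequality, and obey
\[
\W(\mu^\eps,\widetilde\mu^\eps)\to0\qquad\text{as }\eps\to0
\]
(Theorem~\ref{thm:main}). In particular, their multi-point correlations agree in the limit. For ensembles of Leray--Hopf solutions, finite mean energy suffices and the energy inequality holds along each trajectory. The result appears to be new even for a single datum: every Leray--Hopf solution with small viscosity is close in $L^2_{t,x}$ to a weak Euler solution with the same datum whose energy never exceeds its initial value.

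\emph{The second goal is to find out how far this statement can be strengthened.} If the energy inequality is dropped, we obtain the rate $\eps^{1/4}$ and show that it is optimal (Theorem~\ref{thm:rate} and Proposition~\ref{prop:sharp}). Subsequences converge to a single Euler solution exactly when $S^2_\parallel$ decays uniformly (Corollary~\ref{cor:criterion}), which recovers the theorem of \cite{FMW}. Whether this always happens for \eqref{eq:ns} remains open. We prove that it can fail once a fixed, arbitrarily small, continuous force is added (Theorem~\ref{thm:forced}).

The proofs use the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS} in place of compactness. Two further ideas are borrowed. Sz\'ekelyhidi and Wiedemann \cite{SW} used vanishing viscosity limits as subsolutions. Demmel and Wiedemann \cite{DW} recently showed how to gain spare energy by restarting a subsolution at a time when it has lost some. We use such spare energy to pay both for the viscous stress and for a transition from the weak limit to the viscous solution itself.

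Section~\ref{sec:stat} recalls statistical solutions, and Section~\ref{sec:sub} collects what we need about subsolutions. The limit $\eps\to0$ is treated in Section~\ref{sec:VV} and compared with earlier work in Section~\ref{sec:disc}. Two proofs are deferred to the appendices.

\section{Statistical solutions}\label{sec:stat}

\subsection{Notation}
Fix $T>0$. Let $H$ be the space of divergence free $L^2$ vector fields on $D$ with mean zero, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. We write $\Leray$ for the orthogonal projection onto $H$ and $\V$ for the trigonometric polynomials in $H$. Set $\|f\|_{-1}=\|\nabla\Delta^{-1}f\|$.

The closed ball $B_R\subset H$ is compact in the norm $\|\cdot\|_{-1}$, which induces the weak topology and the same Borel sets as $\|\cdot\|$. Let $X_R$ be the Polish space of weakly continuous paths $[0,T]\to B_R$, with metric $\sup_t\|u(t)-v(t)\|_{-1}$, and let $X=\bigcup_RX_R$. Quantities such as $\|u(t)\|$ and $\int_0^T\|\nabla u\|^2dt$ are lower semicontinuous on $X_R$, hence Borel.

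Fix smooth nonnegative kernels of integral one: $\rho$ supported in the unit ball of $\R^d$, and $\beta$ supported in $(0,1)$. Let $J_{\ell,\tau}$ denote convolution with $\beta_\tau(t)\rho_\ell(x)$. Its value at time $t$ involves only times in $(t-\tau,t)$. We have
\begin{equation}\label{eq:moll}
\|\rho_\ell*u-u\|\leq\ell\|\nabla u\|,\qquad\|\rho_\ell*u-u\|_{-1}\leq\ell\|u\|,\qquad\|\nabla\rho_\ell*u\|\leq C\ell^{-1}\|u\|.
\end{equation}
Constants $C$ depend only on $d$ unless stated otherwise.

By the \emph{selection theorem} we mean the theorem of Jankov and von Neumann \cite[Theorems 18.1 and 21.10]{Kechris}: if $G$ is a Borel subset of a product $Y\times Z$ of standard Borel spaces, then its projection to $Y$ is universally measurable, and on this projection there is a universally measurable map with graph in $G$.

\subsection{Definitions}
For $\eps\geq0$, $u\in H$ and $g\in\V$, put
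\[
N_\eps(u,g)=\int_Du\otimes u:\nabla g\,dx+\eps(u,\Delta g).
\]

\begin{definition}
A \emph{weak solution} with viscosity $\eps\geq0$ on a time interval is a weakly continuous path $u$ in $H$ such that $(u(t)-u(s),g)=\int_s^tN_\eps(u,g)\,dt'$ for all $s,t$ and all $g\in\V$. A weak solution on $[0,T]$ satisfying \eqref{eq:energy} is called \emph{Leray--Hopf} if $\eps>0$ and \emph{admissible} if $\eps=0$.
\end{definition}

These conditions define Borel subsets of $X$, as one sees by Fourier truncation of $u\otimes u$.

\begin{definition}\label{def:FP}
A measurable family $(\mu_t)_{0\leq t\leq T}$ of probability measures on $H$ is a \emph{Foia\c{s}--Prodi solution} with viscosity $\eps>0$ if the following two conditions hold for every $t$.
\begin{enumerate}[(a)]
\item For every $\Phi(u)=\phi((u,g_1),\dots,(u,g_k))$ with $\phi\in C^1_c(\R^k)$ and $g_i\in\V$,
\begin{equation}\label{eq:liouville}
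\int\Phi\,d\mu_t=\int\Phi\,d\mu_0+\int_0^t\!\!\int N_\eps(u,\Phi'(u))\,d\mu_s\,ds .
\end{equation}
\item For every nonnegative, nondecreasing $\psi\in C^1(\R)$ with bounded derivative,
\begin{equation}\label{eq:strengthened}
\int\psi(\|u\|^2)\,d\mu_t+2\eps\int_0^t\!\!\int\psi'(\|u\|^2)\|\nabla u\|^2\,d\mu_s\,ds\leq\int\psi(\|u\|^2)\,d\mu_0 .
\end{equation}
\end{enumerate}
\end{definition}

This class contains all the Navier--Stokes solutions considered in \cite{FMW}. We call \eqref{eq:strengthened} the \emph{strengthened energy inequality}, and its case $\psi(s)=s$ the \emph{mean energy inequality}.

\begin{definition}
A family $(\mu_t)$ is \emph{carried by} a Borel set of paths if some probability measure on that set has the time marginals $\mu_t$. A \emph{Vishik--Fursikov solution} is a family carried by Leray--Hopf solutions. A \emph{statistical solution of the Euler equations} is a family carried by weak solutions with $\eps=0$.
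\end{definition}

With $W_2$ the quadratic Wasserstein distance on $(H,\|\cdot\|)$, we set
\[
\W(\mu,\widetilde\mu)^2=\int_0^TW_2(\mu_t,\widetilde\mu_t)^2\,dt .
\]
If random paths $u$ and $v$ have marginals $\mu_t$ and $\widetilde\mu_t$, then $\W(\mu,\widetilde\mu)^2\leq\E\int_0^T\|u-v\|^2dt$.

\subsection{Relations between the solution concepts}

\begin{lemma}\label{lem:super}
A Foia\c{s}--Prodi solution with $\mu_0(B_R)=1$ is carried by weak solutions in $X_R$ with the same viscosity.
\end{lemma}

\begin{proof}
Take $\psi$ in \eqref{eq:strengthened} to vanish up to $R^2$ and to be positive beyond. This shows that $\mu_t(B_R)=1$ for all $t$. An orthonormal basis $(g_i)\subset\V$ identifies $B_R$ with a compact subset of $\R^{\mathbb N}$. By \eqref{eq:liouville}, $\mu_t$ is a weakly continuous solution of the continuity equation on $\R^{\mathbb N}$ for the vector field with bounded Borel components $c_i=\ind_{B_R}N_\eps(\cdot,g_i)$.

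The superposition principle of Ambrosio and Trevisan \cite[Theorem 7.1]{AT} states that, when each $c_i$ is integrable against $d\mu_t\,dt$, such a solution is carried by continuous paths $\gamma$ with $\gamma_i(t)=\gamma_i(0)+\int_0^tc_i(\gamma)\,ds$ for all $i$. Almost every path lies in $B_R$ at rational times, hence at all times.
\end{proof}

In two dimensions, weak solutions in $L^\infty_tL^2_x\cap L^2_tH^1_x$ satisfy the energy equality. There, the solutions in Lemma~\ref{lem:super} are therefore Vishik--Fursikov solutions.

Our Euler solutions also solve the equations used in \cite{FMW}. Recall that a family $\mu$ with finite mean energy corresponds to the correlation measure $(\nu^k)_{k\geq1}$ determined by
\[
\int_{D^k}\langle\nu^k_{t,x},g(x,\cdot)\rangle\,dx=\int\!\!\int_{D^k}g\bigl(x,u(x_1),\dots,u(x_k)\bigr)\,dx\,d\mu_t(u),
\]
and that every correlation measure is \emph{diagonally continuous} \cite{FLM,FMW}:
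\begin{equation}\label{eq:DC}
\lim_{r\to0}\int_0^{T'}\!\!\int_D\fint_{|y-x|<r}\langle\nu^2_{t,x,y},|\xi_1-\xi_2|^2\rangle\,dy\,dx\,dt=0\qquad\text{for }T'<T.
\end{equation}

\begin{lemma}
Let $\mu$ be carried by weak Euler solutions in $X_R$. Then \eqref{eq:liouville} holds with $\eps=0$. The correlation measure of $\mu$ satisfies the divergence constraint of \cite{FMW} and the inviscid Friedman--Keller system
\begin{multline}\label{eq:FK}
\int_0^T\!\!\int_{D^k}\Bigl\langle\nu^k_{t,x},\ \xi_1\otimes\dots\otimes\xi_k:\Bigl(\partial_t\varphi+\sum_{i=1}^k(\xi_i\cdot\nabla_{x_i})\varphi\Bigr)\Bigr\rangle\,dx\,dt\\
+\int_{D^k}\bigl\langle\nu^k_{0,x},\ \xi_1\otimes\dots\otimes\xi_k:\varphi(0,x)\bigr\rangle\,dx=0
\end{multline}
for all tensor fields $\varphi\in C^2_c([0,T)\times D^k)$ that are divergence free in each $x_i$. If the paths are admissible, then \eqref{eq:strengthened} holds with $\eps=0$.
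\end{lemma}

\begin{proof}
Along each path the functions $t\mapsto(u(t),g)$ are Lipschitz. The chain rule gives the pathwise forms of \eqref{eq:liouville}, and of \eqref{eq:FK} for $\varphi=\chi(t)g_1\otimes\dots\otimes g_k$ with each $g_i$ constant or in $\V$. The spatial Fej\'er means of a general $\varphi$ are finite sums of such products and converge to $\varphi$ in $C^1$. Now integrate over the paths. The divergence constraint holds because $u(t)\in H$, and the last claim is immediate.
\end{proof}

\begin{remark}\label{rem:corr}
If $g$ is Lipschitz in $\xi$, or is one of the integrands in \eqref{eq:FK}, then $u\mapsto\int_{D^k}g(x,u(x_1),\dots,u(x_k))\,dx$ is Lipschitz on $(B_R,\|\cdot\|)$. For families supported in a fixed ball, $\W$ therefore controls the time-integrated difference of all these multi-point observables. By density, convergence in $\W$ implies the weak-$*$ convergence of correlation measures used in \cite{FMW}.
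\end{remark}

\section{Subsolutions}\label{sec:sub}

\subsection{Definitions}

\begin{definition}
A \emph{subsolution} on $[a,b]$ consists of a weakly continuous path $u$ in $H$ and a bounded, weak-$*$ measurable family $M=(M_t)$ of symmetric matrix-valued measures on $D$ such that
\[
\partial_tu+\Leray\Div M=0\quad\text{in distributions},\qquad M_t\geq u(t)\otimes u(t)\,dx\quad\text{for a.e. }t .
\]
Its \emph{energy} is the function $t\mapsto\tr M_t(D)$.
\end{definition}

Weak Euler solutions are the subsolutions with $M=u\otimes u$. The equation and the energy are linear in $(u,M)$, and the constraint is convex. Hence mollifications and countable convex combinations of subsolutions with uniformly bounded energy are subsolutions. So are concatenations in time, if the velocities match at the junction.

\begin{lemma}\label{lem:sub}
\begin{enumerate}[(i)]
\item For each $R$ there is a modulus of continuity $\omega_R$ such that $\|u(t)-u(s)\|_{-1}\leq\omega_R(|t-s|)$ for every subsolution with energy at most $R^2$, and for every weak solution in $X_R$ with $\eps\leq1$. Consequently,
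\begin{equation}\label{eq:weakmoll}
\|J_{\ell,\tau}u(t)-u(t)\|_{-1}\leq R\ell+\omega_R(\tau).
\end{equation}
\item Let $u^n\in X_R$ be weak solutions with viscosities $\eps_n\to0$. If $u^n\to u$ in $X_R$ and $\|u^n(\cdot)\|^2\overset{*}{\rightharpoonup}e$ in $L^\infty(0,T)$, then $(u,M)$ is a subsolution with energy $e$ for some $M$.
\item Every $u_a\in H$ is the value at time $a$ of a subsolution on $[a,T]$ with energy at most $\|u_a\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Fourier coefficients with $|k|\leq N$ are Lipschitz in time, with a constant depending only on $R$ and $N$. The remaining ones contribute at most $2R/N$ to $\|u(t)-u(s)\|_{-1}$.

(ii) Let $M$ be a weak-$*$ limit point of $u^n\otimes u^n$ in the dual of $L^1(0,T;C(D))$. The equation and the trace pass to the limit, and $M\geq u\otimes u$ by weak lower semicontinuity.

(iii) Take Leray--Hopf solutions starting from $u_a$ with viscosities tending to zero. By (i) and the Arzel\`a--Ascoli theorem, (ii) applies to a subsequence.
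\end{proof}

\subsection{From approximate subsolutions to weak solutions}
The only input from convex integration is the following statement.

\begin{proposition}\label{prop:ci}
Let $(w,M)$ be a subsolution that is smooth on $[a,b]\times D$ and satisfies $M>w\otimes w$ everywhere. Then there is a weak Euler solution $v$ on $[a,b]$ with $v(a)=w(a)$, $v(b)=w(b)$ and $\|v(t)\|^2\leq\int_D\tr M(t,x)\,dx$ for all $t$.
\end{proposition}

This is a weak form, on the torus, of \cite[Proposition 3.3]{DLS}. Appendix~\ref{app:ci} derives it from a perturbation lemma stated in exactly our setting. We now allow an error in the equation.

\begin{lemma}\label{lem:correct}
Let $w$ and the symmetric matrix field $M$ be smooth on $(a,T]\times D$, with $w(t)\in H$ and $M\geq w\otimes w$. Put
\[
f=\partial_tw+\Leray\Div M,\qquad m(t)=\int_D\tr M(t,x)\,dx .
\]
For every continuous $\delta\colon(a,T]\to(0,\infty)$ there is a weak Euler solution $v$ on $(a,T]$ such that, at every time,
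\begin{align}
\|v\|^2&\leq m+2d\|f\|_{-1}+\delta,\label{eq:c1}\\
\|v-w\|^2&\leq m-\|w\|^2+2d\|f\|_{-1}+\delta .\label{eq:c2}
\end{align}
Suppose in addition that $m+\|f\|_{-1}$ is bounded, and that $\delta(t)\to0$ and $w(t)\rightharpoonup u_a$ as $t\downarrow a$. Then $v$ extends to a weak solution on $[a,T]$ with $v(a)=u_a$.
\end{lemma}

\begin{proof}
The symmetric field $S=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^\top$ is trace free, and satisfies $\Div S=f$ and $\|S\|_{L^1}\leq2\|f\|_{-1}$. On a compact interval $[b,c]\subset(a,T]$, let $\delta_0=\min\delta$ and
\[
M'=M-S+\bigl(|S|^2+(\delta_0/2d)^2\bigr)^{1/2}I .
\]
Then $(w,M')$ is a smooth subsolution with $M'>w\otimes w$ and energy $m'\leq m+2d\|f\|_{-1}+\delta_0/2$.

Apply Proposition~\ref{prop:ci} on each interval of a partition of $[b,c]$ with mesh $h$. This gives a weak solution $v$ with $\|v\|^2\leq m'$ that equals $w$ at the partition points. By Lemma~\ref{lem:sub}(i), $\sup_t\|v-w\|_{-1}\to0$ as $h\to0$. Moreover,
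\[
\|v-w\|^2=\|v\|^2-\|w\|^2-2(v-w,w)\leq m'-\|w\|^2+2\|v-w\|_{-1}\|\nabla w\| .
\]
For small $h$ we thus have \eqref{eq:c1}, \eqref{eq:c2} and $\|v-w\|_{-1}\leq\delta$ on $[b,c]$.

Cover $(a,T]$ by consecutive compact intervals and concatenate the solutions. Under the additional hypotheses, $v$ is bounded in $H$ and $\|v-w\|_{-1}\to0$ as $t\downarrow a$, which gives the last claim.
\end{proof}

We will compare $v$ with a third field $u$. If $\|u\|,\|w\|\leq R$ at some time, then $\|u-w\|^2$ and $\|u\|^2-\|w\|^2$ are both at most $2R\|u-w\|$. So \eqref{eq:c2} gives
\begin{equation}\label{eq:compare}
\|u-v\|^2\leq2\bigl(m-\|u\|^2\bigr)+8R\|u-w\|+4d\|f\|_{-1}+2\delta .
\end{equation}

\section{The vanishing viscosity limit}\label{sec:VV}

Let $\mu^\eps$ be a Foia\c{s}--Prodi solution with $\mu_0(B_R)=1$, and put $E_0=\int\|u\|^2d\mu_0\leq R^2$. By Lemma~\ref{lem:super}, $\mu^\eps$ is given by a random weak solution $u\in X_R$, which satisfies
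\begin{equation}\label{eq:mean}
\E\|u(t)\|^2+2\eps\,\E\int_0^t\|\nabla u\|^2\,ds\leq E_0\qquad\text{for all }t .
\end{equation}
In particular,
\begin{equation}\label{eq:grad}
\E\int_0^T\|\nabla u\|\,dt\leq R\sqrt{T/\eps}.
\end{equation}
The individual paths are not known to satisfy \eqref{eq:energy}, and we will not use this.

\subsection{The optimal rate of approximation}
We begin with Euler solutions that have bounded support but need not satisfy an energy inequality. This is the class that appears in the conclusion of \cite[Theorem 4.8]{FMW}.

\begin{theorem}\label{thm:rate}
Let $\mu^\eps$ be a Foia\c{s}--Prodi solution with $\mu_0(B_R)=1$ and $0<\eps\leq T$. There is a statistical solution $\widetilde\mu^\eps$ of the Euler equations, with initial datum $\mu_0$ and support in $B_{C(1+R)}$, such that
\[
\W(\mu^\eps,\widetilde\mu^\eps)\leq C(1+R)(\eps T)^{1/4}.
\]
\end{theorem}

\begin{proof}
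Let $u\in X_R$ be a weak solution with $\int_0^T\|\nabla u\|\,dt<\infty$. Extend it by $u(t)=u_0$ for $t<0$, and write $\ind=\ind_{\{t>0\}}$. Then
\[
\partial_tu+\Leray\Div(\ind\,u\otimes u)=\eps\Delta(\ind u)\qquad\text{on }(-\infty,T).
\]
Let $J=J_{\eps,\tau}$ with $\tau\leq\eps$. Take a smooth $\chi$ with values in $[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $t\in(0,T]$ set
\[
w=Ju+\chi(t/\eps)\,(\rho_t*u_0-\rho_\eps*u_0),\qquad M=J(\ind\,u\otimes u)+\chi(t/2\eps)\,|w|^2I .
\]
A smoothing initial layer of this kind was used in \cite{Wie}. We have $M\geq w\otimes w$: for $t\leq2\eps$ because of the second term of $M$, and for $t\geq2\eps$ by Jensen's inequality. Also $w(t)\to u_0$ as $t\downarrow0$, $\|w\|\leq3R$ and $m\leq CR^2$. The error is
\[
f=\eps\Delta J(\ind u)+\partial_t\bigl[\chi(t/\eps)(\rho_t*u_0-\rho_\eps*u_0)\bigr].
\]
Since $\|\partial_t(\rho_t*u_0)\|_{-1}\leq R$, the bounds \eqref{eq:moll} give $\|f\|_{-1}\leq CR$. Lemma~\ref{lem:correct} with $\delta(t)=\min\{t,\eps/T\}$ yields a weak Euler solution $v\in X_{C(1+R)}$ with $v(0)=u_0$.

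For $t\geq4\eps$ we have $w=Ju$, $m=\beta_\tau*\|u\|^2$ and $\|f\|_{-1}\leq\eps\,\beta_\tau*\|\nabla u\|$. As $\tau\to0$, we have $m\to\|u\|^2$ in $L^1_t$ and $w\to\rho_\eps*u$ in $L^1_tL^2_x$ on this interval. Use \eqref{eq:compare} and \eqref{eq:moll} for $t\geq4\eps$, and the bounds on $\|u\|$ and $\|v\|$ for $t<4\eps$. For small $\tau$ we obtain
\begin{equation}\label{eq:pathrate}
\int_0^T\|u-v\|^2\,dt\leq C(1+R)^2\eps+C(1+R)\,\eps\int_0^T\|\nabla u\|\,dt .
\end{equation}

The requirements that $v\in X_{C(1+R)}$ be a weak Euler solution with $v(0)=u(0)$ and \eqref{eq:pathrate} are Borel conditions on $(u,v)$. By the selection theorem, $v$ can be chosen as a measurable function of $u$. Take expectations in \eqref{eq:pathrate}, and use \eqref{eq:grad} and $\eps\leq\sqrt{\eps T}$.
\end{proof}

The rate cannot be improved, even for a fixed deterministic datum.

\begin{proposition}\label{prop:sharp}
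Let $\kappa(\eps)=o(\eps^{1/4})$ be positive. There are $u_0\in B_1$, viscosities $\eps_j\to0$ and Leray--Hopf solutions $u^{\eps_j}$ with datum $u_0$ such that
\[
\frac1{\kappa(\eps_j)}\,\inf_{\widetilde\mu}\W\bigl(\delta_{u^{\eps_j}},\widetilde\mu\bigr)\to\infty .
\]
The infimum is over all statistical solutions of the Euler equations, with any initial datum.
\end{proposition}

\begin{proof}
Choose increasing integers $N_j\geq2^j$ such that $\eps_j=N_j^{-2}$ satisfies $\kappa(\eps_j)\leq2^{-j}\eps_j^{1/4}$. Put $g_j=\sqrt2\sin(2\pi N_jx_2)\,e_1$. The shear flow
\[
u^\eps(t)=\sum_{i\geq1}2^{-i}e^{-4\pi^2\eps N_i^2t}g_i
\]
is a Leray--Hopf solution whose datum does not depend on $\eps$. Fix $j$ and write $u=u^{\eps_j}$ and $g=g_j$, so that $(u(t),g)=2^{-j}e^{-4\pi^2t}$.

Let $v$ be a random weak Euler solution with marginals $\widetilde\mu_t$, and let $z=v-u$. Then $A\coloneqq\W(\delta_u,\widetilde\mu)$ satisfies $A^2=\E\int_0^T\|z\|^2dt$. The components $u_1$ and $g_1$ depend only on $x_2$, so the field $u_1\partial_2g_1\,e_2$ is a gradient plus a constant and is orthogonal to $z$. Hence $N_0(v,g)=\int_Dz_1z_2\,\partial_2g_1\,dx$. For a fixed nonzero $\chi\in C_c^\infty(0,T)$ with $\chi\geq0$, the equation for $v$ gives
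\[
\int_0^T\chi'(u,g)\,dt=-\int_0^T\Bigl(\chi'(z,g)+\chi\int_Dz_1z_2\,\partial_2g_1\,dx\Bigr)dt .
\]
The left side is a positive constant times $2^{-j}$. Taking expectations, we find $c\,2^{-j}\leq A+N_jA^2$, with $c>0$ depending only on $\chi$. Since $N_j\geq2^j$, it follows that $A\geq c'\,2^{-j/2}\eps_j^{1/4}$.
\end{proof}

\subsection{Approximation under the energy inequality}\label{sec:core}
The construction above spends energy that the initial datum may not provide. This cannot be repaired by a construction that starts at $t=0$ for all data, because an admissible solution with a smooth datum must coincide with the classical one while the latter exists \cite{DLS}. We therefore follow the weak limit of the viscous solutions until it first loses energy, and only then begin to use convex integration.

\begin{proposition}\label{prop:core}
Let $\eps_n\to0$. Let $P^n$ be probability measures on $X_R$ that are concentrated on weak solutions with viscosity $\eps_n$, have the same initial marginal $\mu_0$, and satisfy \eqref{eq:mean}. Then, along a subsequence, there are random paths $u^n$ with law $P^n$ and random weak Euler solutions $v^n\in X_{R+1}$ such that $v^n(0)$ has law $\mu_0$,
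\[
\E\|v^n(t)\|^2\leq E_0\quad\text{for all }t\in[0,T],\qquad\text{and}\qquad\E\int_0^T\|u^n-v^n\|^2\,dt\to0 .
\]
If the $P^n$ are Dirac masses, then the $v^n$ can be taken deterministic.
\end{proposition}

\begin{proof}
\emph{Step 1: The weak limit.}
By Lemma~\ref{lem:sub}(i), the measures $P^n$ are concentrated on a common compact subset of $X_R$. The set $Y=\{e\in L^\infty(0,T):0\leq e\leq R^2\}$ is compact and metrizable in the weak-$*$ topology. By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and realize $u^n$ and $e^n=\|u^n(\cdot)\|^2$ on one complete probability space, in such a way that
\[
(u^n,e^n)\to(u,e)\quad\text{in }X_R\times Y\text{ almost surely.}
\]
For Dirac masses we use a one-point space. The law of $u(0)$ is $\mu_0$. By Lemma~\ref{lem:sub}(ii), almost surely there is an $M$ such that $(u,M)$ is a subsolution with energy $e$. By \eqref{eq:mean}, $\E\|u(t)\|^2\leq E_0$ for all $t$, and $\E e\leq E_0$ in $L^\infty(0,T)$. Define
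\[
t_0=\inf\{t\in[0,T]:\E\|u(t)\|^2<E_0\},
\]
with $t_0=T$ if the set is empty. For $t<t_0$, weak convergence gives
\[
\E\|u^n(t)-u(t)\|^2\leq2E_0-2\,\E\,(u^n(t),u(t))\to0 .
\]
Therefore
\begin{equation}\label{eq:before}
\E\int_0^{t_0}\|u^n-u\|^2\,dt\to0,
\end{equation}
and $u$ is almost surely a weak Euler solution on $[0,t_0]$. If $t_0=T$, take $v^n=u$. From now on, assume that $t_0<T$.

\emph{Step 2: Spare energy after $t_0$.}
Choose times $a_j\in[t_0,T)$, $j\geq1$, not necessarily distinct, with $a_j\to t_0$ and $\E\|u(a_j)\|^2<E_0$. Let $(u_j,M_j)$ be the subsolution that equals $(u,M)$ up to time $a_j$ and continues from $u(a_j)$ as in Lemma~\ref{lem:sub}(iii). This restarting device is taken from \cite[Lemma 3]{DW}. Put $(\widetilde u,\widetilde M)=\sum_j2^{-j}(u_j,M_j)$. This is a subsolution with $\widetilde u(t_0)=u(t_0)$, and its energy is at most
\[
\widetilde e(t)=\sum_j2^{-j}\bigl(e(t)\ind_{\{t\leq a_j\}}+\|u(a_j)\|^2\ind_{\{t>a_j\}}\bigr)\leq R^2 .
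\]
Moreover,
\begin{equation}\label{eq:surplus}
\E\widetilde e\leq E_0-s,\qquad\text{where}\quad s(t)=\sum_{j:\,a_j<t}2^{-j}\bigl(E_0-\E\|u(a_j)\|^2\bigr).
\end{equation}
The function $s$ is deterministic and nondecreasing, and it is positive on $(t_0,T]$. We do not need $M$ or the restarted subsolutions to depend measurably on the sample point, since only $e$ and $\widetilde e$ will enter the final bounds.

Fix $\theta\in(0,1)$ and define the subsolution
\[
(\bar u,\bar M)=(1-\theta)(u,M)+\theta(\widetilde u,\widetilde M).
\]

\emph{Step 3: Gluing.}
Choose $t_1>t_2>\dots$ converging to $t_0$, with $t_1<\min\{T,t_0+\theta\}$. Let $(\chi_k)_{k\geq1}$ be a smooth partition of unity on $(t_0,T]$ with
\[
\supp\chi_1\subset(t_2,T],\qquad\supp\chi_k\subset(t_{k+1},t_{k-1})\quad\text{for }k\geq2 .
\]
Thus $\chi_1=1$ on $[t_1,T]$, and each time lies in at most two supports. Put
\[
\sigma_k=\theta\min\{s(t_{k+2}),1\},\qquad\sigma(t)=\sum_k\chi_k(t)\sigma_k .
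\]
Then $0<\sigma\leq\theta$, and $\sigma\geq\sigma_{k+1}$ on $\supp\chi_k$. We will define smooth pairs $(w_k,\Sigma_k)$ with $\Sigma_k\geq w_k\otimes w_k$ and errors $f_k=\partial_tw_k+\Leray\Div\Sigma_k$ such that
\begin{equation}\label{eq:piece}
\|f_k\|_{-1}+\|\chi_k'\|_\infty\|w_k-\bar u\|_{-1}\leq\frac{\sigma_{k+1}}{16d}\qquad\text{on }\supp\chi_k .
\end{equation}

For $k\geq2$, let $(w_k,\Sigma_k)=J_{\ell_k,\ell_k}(\bar u,\bar M)$, so that $f_k=0$. By \eqref{eq:weakmoll}, there is a deterministic $\ell_k\leq t_{k+1}-t_{k+2}$ for which \eqref{eq:piece} holds.

The piece $k=1$ uses the viscous solution. Fix $\gamma>0$ with $\|\chi_1'\|_\infty\gamma\leq\sigma_2/32d$. Let $G_n$ be the event that $\sup_t\|u^n-u\|_{-1}\leq\gamma$; its probability tends to one. Define
\[
(\widehat u,\widehat M,\widehat e)=
\begin{cases}(u^n,\,u^n\otimes u^n,\,e^n)&\text{on }G_n,\\ (u,M,e)&\text{otherwise,}\end{cases}
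\]
and
\[
(w_1,\Sigma_1)=J\bigl[(1-\theta)(\widehat u,\widehat M)+\theta(\widetilde u,\widetilde M)\bigr],\qquad J=J_{\ell,\tau},\quad\ell=\eps_n^{3/4}.
\]
The deterministic time scale $\tau=\tau_n\leq\min\{\ell,t_2-t_3\}$ will be fixed in Step 5. On $G_n$ we have $f_1=(1-\theta)\eps_n\Delta Ju^n$, and otherwise $f_1=0$. Also $w_1-\bar u=(1-\theta)J(\widehat u-u)+(J\bar u-\bar u)$. By \eqref{eq:moll} and \eqref{eq:weakmoll},
\[
\|f_1\|_{-1}\leq CR\eps_n^{1/4},\qquad\|w_1-\bar u\|_{-1}\leq\gamma+R\ell+\omega_R(\ell).
\]
Hence \eqref{eq:piece} also holds for $k=1$ once $n$ exceeds a deterministic threshold.

Now set $(w,\Sigma)=\sum_k\chi_k(w_k,\Sigma_k)$. By convexity, $\Sigma\geq w\otimes w$. Since $\sum_k\chi_k'=0$, the error of this pair is
\[
f=\sum_k\bigl(\chi_kf_k+\chi_k'(w_k-\bar u)\bigr),
\]
and \eqref{eq:piece} gives $2d\|f\|_{-1}\leq\sigma/4$. Since $\ell_k\to0$, we have $w(t)\rightharpoonup\bar u(t_0)=u(t_0)$ as $t\downarrow t_0$. Apply Lemma~\ref{lem:correct} to $(w,\Sigma)$ with $\delta=\min\{\sigma/4,\,t-t_0\}$, and extend the result by $u$ on $[0,t_0]$. We obtain a weak Euler solution $v$ on $[0,T]$.

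\emph{Step 4: The energy.}
By \eqref{eq:c1}, $\|v(t)\|^2\leq h(t)$ on $(t_0,T]$, where
\[
h=\chi_1\,\beta_\tau*\bigl[(1-\theta)\widehat e+\theta\widetilde e\,\bigr]+\sum_{k\geq2}\chi_k\,\beta_{\ell_k}*\bigl[(1-\theta)e+\theta\widetilde e\,\bigr]+\frac\sigma2 .
\]
In particular $h\leq R^2+1$, so $v\in X_{R+1}$.

On $\supp\chi_k$, the $k$th convolution involves only times greater than $t_{k+2}$. By \eqref{eq:surplus}, its expectation is at most $E_0-\sigma_k$ for $k\geq2$. For $k=1$ it is at most $E_0-\sigma_1+R^2\Pr(G_n^c)$, because $\E e^n\leq E_0$. Take $n$ so large that $R^2\Pr(G_n^c)\leq\sigma_1/2$. Then
\begin{equation}\label{eq:budget}
\E h(t)\leq E_0-\frac{\sigma(t)}2+\frac{\sigma(t)}2=E_0\qquad\text{for all }t\in(t_0,T].
\end{equation}

\emph{Step 5: The distance.}
On $G_n$ and for $t\geq t_1$, we have $w=(1-\theta)Ju^n+\theta J\widetilde u$. Hence
\[
\|w\|\leq R,\qquad\|u^n-w\|\leq\|u^n-Ju^n\|+2\theta R,\qquad\int_D\tr\Sigma\,dx\leq\beta_\tau*e^n+\theta R^2 .
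\]
Use \eqref{eq:compare} in this case, and the bound $\|u^n-v\|\leq2R+1$ on $(t_0,t_1)$ and off $G_n$. This gives
\begin{equation}\label{eq:dist}
\int_{t_0}^T\|u^n-v\|^2\,dt\leq Z_n+C_{R,T}\bigl(\theta+\ind_{G_n^c}\bigr),
\end{equation}
where
\[
Z_n=\int_{t_1}^T\bigl(2|\beta_\tau*e^n-e^n|+8R\|Ju^n-u^n\|\bigr)\,dt .
\]
For fixed $n$, dominated convergence, \eqref{eq:moll} and \eqref{eq:grad} give
\[
\lim_{\tau\to0}\E Z_n=8R\,\E\int_{t_1}^T\|\rho_\ell*u^n-u^n\|\,dt\leq8R^2\sqrt T\,\eps_n^{1/4}.
\]
We can therefore choose $\tau_n$ so that $\E Z_n\to0$.

\emph{Step 6: Selection.}
We have shown that almost surely there is a weak Euler solution $v\in X_{R+1}$ that equals $u$ on $[0,t_0]$, satisfies $\|v\|^2\leq h$ on $(t_0,T]$, and obeys \eqref{eq:dist}. These are Borel conditions on $(u^n,u,e,v)$. Indeed, $h(t)$ is Borel in $(u^n,u,e)$ and continuous in $t$, while $\|v(t)\|$ is lower semicontinuous in $t$, so countably many times suffice.

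By the selection theorem, we may choose $v$ as a measurable function of $(u^n,u,e)$. Then $v(0)$ has law $\mu_0$, and $\E\|v(t)\|^2\leq E_0$ for all $t$ by Step 1 and \eqref{eq:budget}. By \eqref{eq:before} and \eqref{eq:dist},
\[
\limsup_{n\to\infty}\E\int_0^T\|u^n-v\|^2\,dt\leq C_{R,T}\,\theta .
\]
A diagonal argument with $\theta\to0$ completes the proof.
\end{proof}

\subsection{The limit $\eps\to0$}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $T>0$.
\begin{enumerate}[(i)]
\item Let $\mu_0(B_R)=1$, and let $(\mu^\eps)_{\eps>0}$ be any Foia\c{s}--Prodi solutions with initial datum $\mu_0$. There are statistical solutions $\widetilde\mu^\eps$ of the Euler equations, with initial datum $\mu_0$ and support in $B_{R+1}$, that satisfy the mean energy inequality at every time and
\[
\lim_{\eps\to0}\W(\mu^\eps,\widetilde\mu^\eps)=0 .
\]
\item For $u_0\in H$, let $\mathcal L_\eps(u_0)$ be the set of Leray--Hopf solutions and $\mathcal A(u_0)$ the set of admissible weak Euler solutions with datum $u_0$. Then
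\[
\Lambda_\eps(u_0)\coloneqq\sup_{u\in\mathcal L_\eps(u_0)}\ \inf_{v\in\mathcal A(u_0)}\int_0^T\|u-v\|^2\,dt\to0\qquad\text{as }\eps\to0 .
\]
\item Let $\int\|u\|^2d\mu_0<\infty$, and let $(\mu^\eps)_{\eps>0}$ be any Vishik--Fursikov solutions with initial datum $\mu_0$. There are families $\widetilde\mu^\eps$ with initial datum $\mu_0$, carried by admissible weak Euler solutions, such that $\W(\mu^\eps,\widetilde\mu^\eps)\to0$. In particular, they satisfy the strengthened energy inequality.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mathcal E$ be the set of statistical Euler solutions with the stated datum, support and energy inequality. By Lemma~\ref{lem:super} and Proposition~\ref{prop:core}, $\mathcal E$ is nonempty, and every sequence $\eps_n\to0$ has a subsequence along which the $\W$-distance from $\mu^{\eps_n}$ to $\mathcal E$ tends to zero. Hence this distance tends to zero as $\eps\to0$.

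(ii) Apply Proposition~\ref{prop:core} to the Dirac masses at an arbitrary sequence $u^n\in\mathcal L_{\eps_n}(u_0)$. The resulting $v^n$ are deterministic, so they belong to $\mathcal A(u_0)$. Conclude as in (i).

(iii) Let $P^\eps$ be a measure on Leray--Hopf solutions with marginals $\mu^\eps_t$. For each rational $q>0$, apply the selection theorem to the Borel set of pairs $(u,v)$ with $v\in\mathcal A(u(0))$ and $\int_0^T\|u-v\|^2dt<q$. Patching these selections gives a universally measurable map $u\mapsto V(u)\in\mathcal A(u(0))$ that attains the infimum in (ii) up to an error $\eps$. Let $\widetilde\mu^\eps$ be the marginals of the image of $P^\eps$ under $V$.

Disintegrate $P^\eps$ with respect to $u(0)$. The conditional expectation of $\int_0^T\|u-V(u)\|^2dt$ given $u(0)=u_0$ is at most $\Lambda_\eps(u_0)+\eps$. This bound tends to zero by (ii) and is at most $4T\|u_0\|^2+\eps$. Dominated convergence with respect to $\mu_0$ finishes the proof.
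\end{proof}

Whether the two families also converge is purely a question of compactness. It is decided by the second order longitudinal structure function
\[
S^2_\parallel(\mu;r)=\int_0^T\!\!\int\fint_{\mathbb S^{d-1}}\int_D\bigl((u(x+r\zeta)-u(x))\cdot\zeta\bigr)^2\,dx\,dS(\zeta)\,d\mu_t(u)\,dt .
\]
The following criterion is a variant of known ones \cite{DN,LMP}. We include it to make the link with \cite{FMW} explicit.

\begin{corollary}\label{cor:criterion}
Let $\mu^n$ be Foia\c{s}--Prodi solutions with viscosities $\eps_n\to0$ and initial datum $\mu_0$, where $\mu_0(B_R)=1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\lim_{r\to0}\limsup_{n\to\infty}S^2_\parallel(\mu^n;r)=0$.
\item Every subsequence has a further subsequence that converges in $\W$ to a statistical solution of the Euler equations with datum $\mu_0$ and support in $B_R$, satisfying the strengthened energy inequality.
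\end{enumerate}
\end{corollary}

\begin{proof}
Let $\widehat u_k$ be the Fourier coefficients of $u$. Since $k\cdot\widehat u_k=0$, averaging over rotations about $k$ gives
\[
S^2_\parallel(\mu;r)=\int_0^T\!\!\int\sum_k\lambda(r|k|)\,|\widehat u_k|^2\,d\mu_t\,dt,
\]
where
\[
\lambda(y)=\frac2{d-1}\fint_{\mathbb S^{d-1}}(1-\cos2\pi y\zeta_1)(1-\zeta_1^2)\,dS(\zeta).
\]
The function $\lambda$ is continuous and positive for $y>0$, and it tends to $2/d$ at infinity. So it has a positive lower bound on $[1,\infty)$.

Assume (a), and take $u^n\to u$ as in Step 1 of Proposition~\ref{prop:core}. The mean energy of $u^n$ in the modes $|k|\geq N$, integrated in time, is at most $CS^2_\parallel(\mu^n;1/N)$. The finitely many other modes converge uniformly in time. Hence $\E\int_0^T\|u^n-u\|^2dt\to0$, and $u$ is almost surely a weak Euler solution. The inequality \eqref{eq:strengthened} with $\eps=0$ follows from weak lower semicontinuity and Fatou's lemma. This proves (b).

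Conversely, $S^2_\parallel(\,\cdot\,;r)^{1/2}$ is $2$-Lipschitz with respect to $\W$, and it tends to zero as $r\to0$ for each fixed family of bounded support. So (b) implies (a).
\end{proof}

The assumption \eqref{eq:scaling} and the bound $|S^3_\parallel|\leq Cr$ of \cite[Lemma 4.3]{FMW} imply (a). By Remark~\ref{rem:corr}, the corollary thus contains \cite[Theorem 4.8]{FMW}.

\subsection{Failure of compactness under a fixed force}
One would like (b) to hold always. The next result, proved in Appendix~\ref{app:forced}, shows that no argument which tolerates a small continuous force can establish this.

\begin{theorem}\label{thm:forced}
Let $d=3$, $T=2$ and $\eta>0$. There are a smooth $u_0\in H$, a continuous force $F$ on $[0,2]\times D$ with $|F|\leq\eta$, and viscosities $\eps_n\to0$ with the following property. Let $u^n$ be any Leray--Hopf solutions of \eqref{eq:ns} with viscosity $\eps_n$, datum $u_0$, and $F$ added to the right-hand side. Then no subsequence of $\delta_{u^n}$ converges weak-$*$ to a correlation measure. In particular, none converges in $\W$.
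\end{theorem}

\section{Discussion}\label{sec:disc}

The theorem of \cite{FMW} has two consequences: the viscous statistics are precompact, and they approach the set of inviscid statistics with the same initial datum. Theorem~\ref{thm:main} shows that the second consequence needs no scaling assumption. Corollary~\ref{cor:criterion} replaces \eqref{eq:scaling} by the exact condition for the first.

Earlier unconditional results have a different form. Chae \cite{Chae} obtained measure-valued limits. In two dimensions, convergence of statistical solutions is known under bounds on the vorticity \cite{WW,BMR}, and Galeati \cite{Galeati} proved well-posedness of the Euler equations for generic $L^2$ data.

The closest works are \cite{SW} and \cite{DW}. Sz\'ekelyhidi and Wiedemann showed that every admissible measure-valued solution is generated by admissible weak solutions. Their approximation is in the sense of Young measures, and it alters the initial datum. Demmel and Wiedemann proved that $\mathcal A(u_0)$ is never empty. Their solutions have constant energy at almost every time, and no closeness to Navier--Stokes solutions is asserted. Theorem~\ref{thm:main}(ii) keeps both the exact datum and admissibility, and it approximates every Leray--Hopf solution in norm. The Euler solutions therefore reproduce whatever oscillation, concentration or anomalous dissipation the viscous solutions may have. Part (i) obtains the statistical statement even though the energy inequality is available only on average.

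Several points are left open. The main one is whether condition (a) of Corollary~\ref{cor:criterion} can fail for the unforced equations with a fixed initial distribution. Theorem~\ref{thm:forced} does not answer this, since its force drives the transfer of energy to small scales. Next, the solutions $\widetilde\mu^\eps$ depend on $\eps$ and may come from convex integration. We do not claim that they satisfy a local energy inequality, and they provide no selection principle. Finally, we obtain no rate under the energy constraint, and for $d\geq3$ we impose the strengthened energy inequality on $\widetilde\mu^\eps$ only when $\mu^\eps$ is a Vishik--Fursikov solution.

\appendix

\section{The convex integration step}\label{app:ci}

We may assume that $a>0$. Write $\|z\|_*^2=\int_a^b\!\int_De^{-t}|z|^2\,dx\,dt$. We use the following perturbation lemma \cite[Lemma 4]{DW}.

\begin{lemma}
Let $w$ and the symmetric matrix field $M$ be continuous on $[a,b]\times D$, with $M>w\otimes w$, and put $Q=\int_a^b\!\int_De^{-t}\tr(M-w\otimes w)\,dx\,dt$. There are a vector field $z$ and a symmetric matrix field $Z$ in $C_c^\infty((a,b)\times D)$ such that
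\begin{gather*}
\partial_tz+\Div Z=0,\qquad\Div z=0,\qquad\int_D\tr Z\,dx=0,\\
M+Z>(w+z)\otimes(w+z),\qquad\|z\|_*^2\geq\frac Q{32d},\qquad\Bigl|\int_a^b\!\!\int_De^{-t}\,w\cdot z\,dx\,dt\Bigr|\leq\frac18\|z\|_*^2 .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
Start from $(w,M)$ and iterate the lemma, setting $(w_{q+1},M_{q+1})=(w_q+z_q,M_q+Z_q)$. The equation and the compact support in time force $z_q$ to have mean zero. So all these pairs are subsolutions, with the same energy $m(t)=\int_D\tr M\,dx$ and the same values at $t=a$ and $t=b$. Their defects satisfy
\[
0\leq Q_{q+1}\leq Q_q-\tfrac34\|z_q\|_*^2\leq\Bigl(1-\frac3{128d}\Bigr)Q_q .
\]
Thus $Q_q$ and $\|z_q\|_*$ decay geometrically. It follows that $w_q\to v$ in $L^2$ and $M_q\to v\otimes v$ in $L^1$ for some $v$. By Lemma~\ref{lem:sub}(i), $w_q$ also converges uniformly in time in $\|\cdot\|_{-1}$. The limit is a weak Euler solution with the required end values, and $\|v(t)\|^2\leq\liminf_q\|w_q(t)\|^2\leq m(t)$ for every $t$.
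\end{proof}

\section{The forced example}\label{app:forced}

The example is a flow independent of $x_3$ whose third component is mixed by alternating shears. Such flows are familiar from work on anomalous dissipation \cite{BDL,CCS}, where the force in the Navier--Stokes equations depends on the viscosity. Here, wide gaps between successive frequencies allow a single force. Leray--Hopf solutions are understood to include the work term $2\int_0^t(F,u)\,ds$ on the right of \eqref{eq:energy}.

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
\emph{Step 1: Parameters.}
For $n\geq1$, choose $\zeta_n\in C_c^\infty(1-2^{1-n},1-2^{-n})$ with integral one. The function
\[
q(y)=\int_0^1\cos(2\pi y\sin2\pi s)\,ds
\]
satisfies $|q|\leq1$ and tends to zero as $|y|\to\infty$. Choose $K_n>0$ with $|q(y)|\leq2^{-n-3}$ for $|y|\geq K_n$. Then choose integers $N_0<N_1<\dots$ so large that $h_n=K_n/N_{n-1}$ satisfies $h_n\|\zeta_n'\|_\infty\leq\eta/n$.

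Let $(i_n,j_n)=(1,2)$ for odd $n$ and $(i_n,j_n)=(2,1)$ for even $n\geq0$, so that $i_n=j_{n-1}$. For increasing positive integers $\lambda_n$, to be chosen below, put
\[
b_n=h_n\zeta_n(t)\sin(2\pi\lambda_nx_{j_n})\,e_{i_n},\qquad F_n=\sum_{l\leq n}\partial_tb_l,\qquad F=\lim_{n\to\infty}F_n .
\]
The time supports of the $b_n$ are disjoint. Hence $F$ is continuous, $|F|\leq\eta$, and $\|F-F_n\|_{-1}\leq\eta/\lambda_{n+1}$ at all times.

Let $\vartheta_0=\sqrt2\sin(2\pi N_0x_1)$ and $u_0=\vartheta_0e_3$. Let $U_n=\sum_{l\leq n}b_l+\vartheta e_3$, where $\vartheta$ is transported by $\sum_{l\leq n}b_l$ from the datum $\vartheta_0$. This is a smooth solution of the Euler equations with force $F_n$ and zero pressure. For $t\geq1$ it equals $\vartheta_ne_3$, where
\[
\vartheta_n(x)=\vartheta_{n-1}\bigl(x-h_n\sin(2\pi\lambda_nx_{j_n})\,e_{i_n}\bigr).
\]
Note that $\|\vartheta_n\|=1$ and $|\vartheta_n|\leq\sqrt2$.

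\emph{Step 2: Mixing.}
Let $\Pi_n$ be the projection onto the Fourier modes with $|k_{j_n}|<N_n$. We claim that, once $\lambda_1,\dots,\lambda_{n-1}$ have been chosen, every sufficiently large $\lambda_n$ gives
\begin{equation}\label{eq:mix}
\|\Pi_n\vartheta_n\|\leq\tfrac14(1-2^{-n}).
\end{equation}
For $n=0$ the left side vanishes. Let $n\geq1$. As $\lambda_n\to\infty$, $\vartheta_n$ converges weakly to the function $\bar\vartheta$ obtained from $\vartheta_{n-1}$ by the Fourier multiplier $q(h_nk_{i_n})$. By the choice of $h_n$,
\[
\|\bar\vartheta\|\leq\|\Pi_{n-1}\vartheta_{n-1}\|+2^{-n-3}.
\]
The derivative of $\vartheta_n$ in the direction $x_{i_n}$ is bounded independently of $\lambda_n$. Therefore $\Pi_n\vartheta_n$ is bounded in $H^1$ and converges strongly to $\Pi_n\bar\vartheta$. For large $\lambda_n$ we get $\|\Pi_n\vartheta_n\|\leq\|\Pi_{n-1}\vartheta_{n-1}\|+2^{-n-2}$, and \eqref{eq:mix} follows by induction.

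\emph{Step 3: The viscosities.}
Let $u$ be a Leray--Hopf solution with viscosity $\eps$, force $F$ and datum $u_0$, and put $z=u-U_n$. Testing the equation for $u$ with $U_n$ and using the energy inequality gives
\begin{multline*}
\tfrac12\|z(t)\|^2+\eps\int_0^t\|\nabla z\|^2\,ds\\
\leq\int_0^t\Bigl(\|\nabla U_n\|_\infty\|z\|^2+\bigl(\eps\|\nabla U_n\|+\|F-F_n\|_{-1}\bigr)\|\nabla z\|\Bigr)ds .
\end{multline*}
By the inequalities of Young and Gr\"onwall,
\[
\sup_t\|z\|^2\leq C_n\bigl(\eps+\eps^{-1}\lambda_{n+1}^{-2}\bigr),
\]
where $C_n\geq1$ depends only on $U_n$ and $\eta$, and so not on $\lambda_l$ for $l>n$. After fixing $\lambda_n$, set $\eps_n=1/(nC_n)$. Then choose $\lambda_{n+1}\geq1/\eps_n$, large enough for Step 2. It follows that
\[
\sup_{1\leq t\leq2}\|u^n(t)-\vartheta_ne_3\|^2\leq2/n .
\]

\emph{Step 4: Conclusion.}
By \eqref{eq:mix}, at least $15/16$ of $\|\vartheta_n\|^2$ lies in the modes $|k|\geq N_n$, and $N_n\to\infty$. For every fixed $r>0$, Plancherel's identity therefore gives
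\[
\liminf_{n\to\infty}\int_D\fint_{|y-x|<r}|\vartheta_n(x)-\vartheta_n(y)|^2\,dy\,dx\geq\frac{15}8 .
\]
On the time interval $(1,2)$, the fields $u^n$ and the uniformly bounded fields $\vartheta_ne_3$ generate the same two-point Young measures. So for any weak-$*$ limit $\nu^2$, the integral in \eqref{eq:DC} with $T'=3/2$ is at least $15/16$ for every $r>0$. The limit is not diagonally continuous, and hence it is not part of a correlation measure.
\end{proof}

\end{document}
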